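\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Per}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title[Plateau's laws for fractional clusters]{Plateau's laws for fractional clusters\\ of order close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

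\begin{document}

\begin{abstract}
We study partitions of $\R^3$ that minimize the sum of the $s$-fractional perimeters of their chambers. We prove that there is $s_0<1$, independent of the number of chambers, such that for $s\in(s_0,1)$ the only possible nontrivial minimizing cones are the plane, the junction of three half-planes at $120$ degrees, and the cone over the edges of a regular tetrahedron. This is the nonlocal counterpart of Jean Taylor's classification.

As applications, we classify the entire minimizers with finitely many chambers, and we show that the interface of a fractional isoperimetric cluster is locally bi-H\"older equivalent to one of the three cones. The proof requires no a priori regularity at the junctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Plateau's laws, the films of a soap bubble cluster meet in threes along curves, at $120$ degrees, and these curves meet in fours at isolated points, at the tetrahedral angle. The laws were proved by Taylor \cite{Tay76}, building on Almgren \cite{Alm76}. Their core is the classification of the minimizing cones in $\R^3$. We ask whether this classification survives when area is replaced by a long-range interaction.

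A \emph{partition} is a measurable map $f:\R^3\to\N$, with chambers $E_a:=\{f=a\}$. Let $d_f(x,y):=1$ if $f(x)\ne f(y)$, and $d_f(x,y):=0$ otherwise. For $s\in(0,1)$ and a ball $B$ we set
\[
\Per_s(f;B):=\frac{1-s}{2}\iint_{(\R^3\times\R^3)\setminus(B^c\times B^c)}\frac{d_f(x,y)}{|x-y|^{3+s}}\ud x\ud y .
\]
Up to a factor, this is the sum over the chambers of the fractional perimeters introduced by Caffarelli, Roquejoffre and Savin \cite{CRS10}. We call $f$ an \emph{$s$-minimizer} if, for every ball $B$, the energy $\Per_s(f;B)$ is finite and does not exceed $\Per_s(g;B)$ whenever $g=f$ outside $B$. Merging two chambers never increases the energy, so it does not matter whether competitors may use new labels.

For two chambers much is known. Minimizing cones are flat in the plane \cite{SV13}, and up to dimension seven when $s$ is close to one \cite{CV13}. Recent results cover stable cones in this regime \cite{DSTV26} and, in $\R^3$, every order $s$ \cite{Tho26}. Nonlocality can also create singularities: a Lawson cone in $\R^7$ is minimizing for small $s$ \cite{Pal26}.

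For several chambers, Colombo and Maggi \cite{CM17} proved existence of isoperimetric clusters, a monotonicity formula, and regularity outside a set of codimension two. The closest result to ours is due to Cesaroni and Novaga \cite{CN20}: in the plane, and for $s$ close to one, the only singular minimizing cone is the triple junction at $120$ degrees. To our knowledge, the problem in three dimensions has remained open.

\medskip
Passing to the limit $s\to1^-$ only shows that a minimizing cone is \emph{close} to one of Taylor's cones. In the plane a cone is a finite union of half-lines, and one is left with finitely many angles. In $\R^3$ its trace on the sphere is an unknown network. The edges may be curved, the structure near the vertices is not known, and every part of the network interacts with every other. We therefore have to examine the first-order deviation from the limit and show that it vanishes.

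\subsection{Main results and organization of the paper}

Let $m\in\{2,3,4\}$. A \emph{frame} is a list $V=(v_1,\dots,v_m)$ of vectors in $\R^3$ with $\sum_av_a=0$ and $|v_a-v_b|=1$ for $a\neq b$. The associated \emph{model} $f_V$ has chambers
\[
C_a:=\{x\in\R^3:\ x\cdot v_a\ge x\cdot v_b\ \text{ for all }b\}.
\]
For $m=2,3,4$ its interface is a plane, three half-planes at $120$ degrees, or the cone over the edges of a regular tetrahedron. Partitions are identified up to null sets and relabeling.

\medskip\noindent{\it Minimizing cones.} Our main result is the following.

\begin{thm}\label{main}
There exists $s_0\in(\frac12,1)$ such that, for $s\in(s_0,1)$, every nonconstant $s$-minimizer in $\R^3$ that is invariant under dilations is a model.
\end{thm}

\noindent{\it Entire minimizers.} With finitely many chambers, homogeneity can be dropped.

\begin{thm}\label{entire}
Let $s\in(s_0,1)$. Every nonconstant $s$-minimizer in $\R^3$ with finitely many chambers is a translate of a model.
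\end{thm}

\noindent{\it Plateau's laws.} An \emph{isoperimetric cluster} minimizes the total energy among the partitions with a given finite number of chambers, all but one of which have prescribed finite volume. Let $F_a$ be the support of $\chi_{E_a}$, and let $\Sigma(f):=\bigcup_{a\ne b}F_a\cap F_b$ be the interface.

\begin{corollary}\label{plateau}
Let $s\in(s_0,1)$, let $f$ be an isoperimetric cluster in $\R^3$, and let $x\in\Sigma(f)$ belong to exactly $m$ of the sets $F_a$. Then:
\begin{itemize}
\item[(i)] $m\le4$, and every blow-up of $f$ at $x$ is a model with $m$ chambers;
\item[(ii)] the points with $m=4$ are isolated;
\item[(iii)] for every $\alpha<1$, near $x$ the set $\Sigma(f)$ is the image of the interface of a model under a homeomorphism that is $\alpha$-H\"older together with its inverse.
\end{itemize}
\end{corollary}

We stress what is not proved. The number $s_0$ comes from a compactness argument, and the case $s\le s_0$ is not treated. We do not address $C^{1,\alpha}$ regularity at the junctions, nor the converse question of the minimality of the models.

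\medskip\noindent{\it Method.} We let $\ep$ be the worst distance of the cone from the models, over all points of the sphere and all scales. In Section~\ref{sec:limit} we show that $\ep\to0$ as $s\to1^-$. In Section~\ref{sec:lin} we linearize the first variation. Two features keep the errors of size $o(\ep)$. The far field is compared with a different model at each dyadic distance, and each model is symmetric across each of its sheets. Moreover, the test fields are rotations near the vertices, so the unknown structure of the junctions does not enter. In Section~\ref{sec:class} we find that the normalized deviation converges to an infinitesimal rotation, which forces $\ep=0$. The applications are in Section~\ref{sec:appl}.

Several ingredients have precedents. Linearization at singular cones, and the rigidity of the tetrahedral network, appear in the local theory of Simon \cite{Sim93} and of Colombo, Edelen and Spolaor \cite{CES22}. Blowing up at the worst scale is in the spirit of \cite{Sim97}. The sign function in Lemma~\ref{cacc} is the nonlocal calibration of Cabr\'e \cite{Cab20} and Pagliari \cite{Pag20}.

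\section{Preliminaries}

Throughout, $s\in[\frac12,1)$, and the constants $c,C>0$ do not depend on $s$. We write
\[
\I_s(A,A'):=(1-s)\int_A\int_{A'}\frac{\ud x\ud y}{|x-y|^{3+s}} .
\]
Balls minimize $\I_s(A,A^c)$ at fixed volume \cite{FS08}. Hence
\begin{equation}\label{iso}
\I_s(A,A^c)\ge c|A|^{1-s/3},\qquad \I_s(B_R,B_R^c)\le CR^{3-s}.
\end{equation}
Comparison with a partition that is constant in $B_R$ gives, for every $s$-minimizer,
\begin{equation}\label{bound}
\Per_s(f;B_R)\le CR^{3-s}.
\end{equation}

\begin{thm}[\cite{ADM11,BBM01,Dav02}]\label{gamma}
Let $B$ be a ball and let $s_k\to1^-$.
\begin{itemize}
\item[(i)] If $\I_{s_k}(A_k\cap B,B\setminus A_k)$ is bounded, then $\{\chi_{A_k}\}$ is precompact in $L^1_{\rm loc}(B)$. Any limit $\chi_A$ satisfies $\pi\mathcal H^2(\partial^*A\cap B)\le\liminf_k\I_{s_k}(A_k\cap B,B\setminus A_k)$ along the corresponding subsequence.
\item[(ii)] If $A$ has finite perimeter in $B$, then $\I_{s_k}(A\cap B,B\setminus A)\to\pi\mathcal H^2(\partial^*A\cap B)$. The terms of this sequence are at most $C(B)\mathcal H^2(\partial^*A\cap B)$.
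\end{itemize}
\end{thm}

A \emph{classical minimizer} is a partition that minimizes $\frac12\sum_a\mathcal H^2(\partial^*E_a\cap B)$ in every ball $B$, in the same sense as above.

\begin{thm}[\cite{MT93} and \cite{Alm76,Tay76}]\label{taylor}
A classical minimizer has locally finitely many chambers. If it is nonconstant and invariant under dilations, then it is a model.
\end{thm}

\begin{rem}\label{cyl}
A nonconstant classical minimizer that is invariant under translations along a line is a translate of a model with $m\le3$. We use the standard monotonicity and compactness theory of the area functional (see \cite{Mag12}). Blow-ups and blow-downs are also invariant along the line, so by Theorem~\ref{taylor} their density is $1$ or $\frac32$. If some point has the same density as infinity, the minimizer is a cone about that point. Otherwise all points have density $1$, and the density at infinity is $\frac32$. The interface is then smooth and its cross-section consists of complete straight lines. This makes the density at infinity an integer, a contradiction.
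\end{rem}

We say that $f$ is a \emph{$\Lambda$-minimizer} in a ball $B'$ if $\Per_s(f;B)\le\Per_s(g;B)+\Lambda|\{f\ne g\}|$ whenever $g=f$ outside a ball $B\subset B'$, the left-hand side being finite. The rescaling $f(x+r\,\cdot)$ replaces $\Lambda$ by $\Lambda r^s$. The next result is needed only in Section~\ref{sec:appl}.

\begin{thm}[\cite{CM17}, after \cite{CRS10}]\label{CM}
Fix $s$ and a finite number of chambers.
\begin{itemize}
\item[(i)] An isoperimetric cluster is a $\Lambda$-minimizer in all balls of radius $r_0$, for some $\Lambda,r_0>0$.
\item[(ii)] Let $f$ be an $s$-minimizer, and let $\mathcal U_a$ be the Caffarelli--Silvestre extension of $\chi_{E_a}$ to $\R^3\times(0,\infty)$. Then
\[
\Phi(f,x,r):=r^{s-3}\sum_a\int_{B^+_r(x)}z^{1-s}|\nabla \mathcal U_a|^2
\]
is nondecreasing in $r$, and it is constant only if $f$ is a cone about $x$. It is continuous under $L^1_{\rm loc}$ convergence of $s$-minimizers.
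\end{itemize}
\end{thm}

\section{The limit as $s\to1^-$}\label{sec:limit}

The arguments of the first subsection are standard (compare \cite{CRS10,CM17,CN20}). We include them to track the dependence on $s$ and on the number of chambers.

\subsection{Compactness}

\begin{lemma}\label{elim}
For every $j\in\N$ there is $\eta_j>0$ with the following property. Let $f$ be a $\Lambda$-minimizer in $B_1$ with $\Lambda\le1$, let $I$ be a set of $j$ labels, and let $G:=\{f\notin I\}$. If $|G\cap B_1|\le\eta_j$, then $|G\cap B_{1/2}|=0$.
\end{lemma}

\begin{proof}
Let $G_r:=G\cap B_r$ and $v(r):=|G_r|\le1$. Assigning the label $a\in I$ to $G_r$, we get $\I_s(G_r,E_a)\le\I_s(G_r,B_r^c)+v(r)$. Summing over $a\in I$ and using \eqref{iso},
\[
c\,v(r)^{5/6}\le\I_s(G_r,G_r^c)\le C(j+1)(1-s)\int_{G_r}(r-|x|)^{-s}\ud x+jv(r).
\]
Integration in $r$ gives $\int_0^\rho v^{5/6}\ud r\le C_jv(\rho)$ for $\rho\le1$. With $r_i:=\frac12+2^{-i-1}$ we obtain $v(r_{i+1})\le(C_j2^{i+2}v(r_i))^{6/5}$. Hence $v(r_i)\to0$ if $v(1)$ is small enough.
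\end{proof}

Suppose that $f_k$ are $\Lambda_k$-minimizers of orders $s_k$ in balls invading $\R^3$, with $\Lambda_k\le1$. Suppose also that $f_k\to f$ locally in measure, and that $f$ has locally finitely many chambers. Lemma~\ref{elim}, applied in a small ball around $x$ with $I=\{a:x\in F_a\}$, yields
\begin{equation}\label{U}
x_k\in F^k_{a_k}\ \text{ and }\ x_k\to x\quad\Longrightarrow\quad x\in F_{a_k}\ \text{ for large }k .
\end{equation}

\begin{lemma}\label{comp}
Let $s_k\to1^-$ and let $f_k$ be $s_k$-minimizers. Assume that they are cones, or that they have at most four chambers. After relabeling, a subsequence converges locally in measure to a classical minimizer.
\end{lemma}

\begin{proof}
By \eqref{bound} and Theorem~\ref{gamma}(i), along a subsequence each chamber converges. For cones, order the labels so that $|E^k_a\cap B_1|$ is nonincreasing in $a$. By \eqref{iso} and \eqref{bound} we have $\sum_a|E_a^k\cap B_1|^{5/6}\le C$, whence $\sum_{a>j}|E_a^k\cap B_1|\le Cj^{-1/6}$. In both cases, therefore, $f_k$ converges to a partition $f$.

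Let $g$ be a partition of locally finite total perimeter with $g=f$ outside $B_R$, and let $R<R_1<r<R_2$. We compare $f_k$ with the partition equal to $g$ in $B_r$ and to $f_k$ outside. For $x\in B_r$ and $y\notin B_r$, the new cost of the pair is at most $d_{f_k}(x,y)+\chi_{\{g\ne f_k\}}(x)$. Thus, writing $\mathcal E_k(g;B):=\frac12\sum_a\I_{s_k}(\{g=a\}\cap B,\{g\ne a\}\cap B)$,
\[
\mathcal E_k(f_k;B_{R_1})\le\mathcal E_k(g;B_{R_2})+C(1-s_k)\int_{B_r\cap\{g\ne f_k\}}(r-|x|)^{-s_k}\ud x .
\]
Now average over $r\in(R_1,R_2)$. The points of $B_R$ contribute $O(1-s_k)$ to the last term. The other points contribute $O(|\{f\ne f_k\}\cap B_{R_2}|)$. We pass to the limit by Theorem~\ref{gamma}, using Fatou's lemma and dominated convergence for the sums over $a$. Finally we let $R_2\downarrow R_1$, for an $R_1$ such that $\partial B_{R_1}$ carries no interface area.
\end{proof}

\subsection{Flatness at every scale}

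Let $f$ be a cone with labels in $\{1,\dots,m\}$. We identify conical sets with their traces on $\Sp$, and denote by $D_r(q)$ the geodesic disc, so that $D_4(q)=\Sp$. The closed sets $F_a$ cover $\Sp$. For a frame $V$ and $a\ne b$ we set
\[
\Sigma_{ab}:=F_a\cap F_b,\qquad n_{ab}:=v_b-v_a,\qquad\Gamma_{ab}:=C_a\cap C_b .
\]
The arcs $\Gamma_{ab}\subset n_{ab}^\perp$ are the \emph{edges} of $V$, and their endpoints are its \emph{vertices}. The reflection across $n_{ab}^\perp$ exchanges $C_a$ and $C_b$. We define
\begin{gather*}
\dev(V,U):=\sup\big(\{0\}\cup\{x\cdot n_{ab}:\ a\neq b,\ x\in F_a\cap U\}\big),\\
\beta(q,r):=\min_V\frac{\dev(V,D_r(q))}{r},\qquad
\ep(f):=\sup\{\beta(q,r):\ q\in\Sp,\ 0<r\le4\}.
\end{gather*}
We fix a frame $V(q,r)$ attaining the minimum and call its normals $n_{ab}(q,r)$. If $\ep(f)=0$, then $f$ is a model.

\begin{prop}\label{flat}
Let $s_k\to1^-$ and let $f_k$ be nonconstant conical $s_k$-minimizers. Up to a subsequence and relabeling, there is $m\in\{2,3,4\}$ such that $f_k$ has labels in $\{1,\dots,m\}$ and $\ep(f_k)\to0$.
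\end{prop}

\begin{proof}
By Lemma~\ref{comp} and Theorem~\ref{taylor}, the limit of $f_k$ is constant or a model $f_V$. By \eqref{U}, for large $k$ only the labels of the limit occur in $f_k$. So the limit is a model, and \eqref{U} gives $\dev(V,\Sp)\to0$.

It remains to show that $\beta(q_k,r_k)\to0$ whenever $r_k\to0$. After a rotation, $q_k=e_3$. The minimizer $f_k(e_3+r_k\,\cdot)$ is invariant under the dilations centered at $-e_3/r_k$. By Lemma~\ref{comp}, a subsequence converges to a classical minimizer that is invariant along $e_3$. By Remark~\ref{cyl}, the chambers of the limit are
\[
\{\xi:\ (\xi-\xi_0)\cdot(w_b-w_a)\le0\ \text{ for all }b\in I\},\qquad a\in I .
\]
Here $I\subset\{1,\dots,m\}$, $1\le|I|\le3$, $\xi_0\perp e_3$, and $(w_a)_{a\in I}$ is a regular simplex in $e_3^\perp$ with unit edges.

Choose a frame with $v_b-v_a=w_b-w_a$ for $a,b\in I$. If $|I|<m$, choose it so that, in addition, $\sum_{a\in I}v_a$ is a positive multiple of $e_3$. Then $e_3\cdot n_{ac}<0$ for $a\in I$ and $c\notin I$. Apply to this frame a rotation that tends to the identity and takes $e_3$ to the direction of $e_3+r_k\xi_0$. By \eqref{U}, only labels in $I$ occur in $D_{r_k}(e_3)$, and the rotated frame has deviation $o(r_k)$ there.
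\end{proof}

\section{Linearization of the first variation}\label{sec:lin}

In this section $f$ is a conical $s$-minimizer with labels in $\{1,\dots,m\}$, and $\ep:=\ep(f)$ is positive and small.

\subsection{Comparison of frames}

\begin{lemma}\label{geo}
Let $\dev(V,U)\le\delta$, with $\delta>0$ small.
\begin{itemize}
\item[(i)] If $x\in F_a\cap U$ and $x\cdot n_{ab}\ge-\delta$, then $\dist(x,\Gamma_{ab})\le C\delta$. In particular, the points of $U$ at which $f\neq f_V$ lie, up to a null set, within $C\delta$ of the edges.
\item[(ii)] If $y\in\Gamma_{ab}$ and $D_{C\delta}(y)\subset U$, then $\dist(y,\Sigma_{ab})\le C\delta$.
\item[(iii)] Let $U=D_\rho(x)$ with $x\in\Sigma_{ab}$ and $\delta\le c\rho$. If also $\dev(V',U)\le\delta$, then $|n_{ab}-n'_{ab}|\le C\delta/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the point $x$ satisfies, up to an error $2\delta$, the linear inequalities that define the polyhedral cone $C_a\cap C_b$.

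In (ii), first move $y$ along the edge by $O(\delta)$, away from the vertices. The arc of half-length $2\delta$ orthogonal to the edge at $y$ is then covered by $F_a\cup F_b$. One endpoint is not in $F_a$ and the other is not in $F_b$. By connectedness the arc meets $\Sigma_{ab}$.

For (iii), use (i) and (ii) to find $x_1,x_2\in\Sigma_{ab}\cap D_{\rho/2}(x)$ with $|x_1\times x_2|\ge c\rho$ and at distance at least $c\rho$ from the vertices of $V$. Both normals have scalar products at most $\delta$ in absolute value with $x_1$ and $x_2$. Hence, up to sign, both are within $C\delta/\rho$ of the direction of $x_1\times x_2$. The signs agree, because the point at distance $c'\rho$ from $x_1$ in the direction $n_{ab}$ belongs to $F_b$.
\end{proof}

Applying (iii) at dyadic scales, we get
\begin{equation}\label{log}
|n_{ab}(x,t)-n_{ab}(x,r)|\le C\ep\Big(1+\log\frac rt\Big)\qquad\text{for }x\in\Sigma_{ab},\ \ 0<t\le r\le4 .
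\end{equation}

\subsection{The energy on the sphere and the far field}

For distinct $x,y\in\Sp$ let
\[
\K(x\cdot y):=\int_0^\infty\frac{r^2\ud r}{|x-ry|^{3+s}} .
\]
Since $|x-ry|^2=(1-r)^2+r|x-y|^2$, we have
\begin{equation}\label{ker}
c|x-y|^{-2-s}\le\K\le C|x-y|^{-2-s},\qquad|\K'|\le C|x-y|^{-4-s}.
\end{equation}
For a kernel $k=k(x\cdot y)$ and a smooth tangent field $Y$ on $\Sp$ we put
\begin{equation}\label{M}
\begin{aligned}
M^k(x,y)&:=\Div_x(kY(x))+\Div_y(kY(y))\\
&\phantom{:}=k\,(\Div Y(x)+\Div Y(y))-k'\,(Y(x)-Y(y))\cdot(x-y).
\end{aligned}
\end{equation}
This vanishes if $Y$ agrees with one infinitesimal rotation near both $x$ and $y$.

Let $\zeta\in C_c^\infty(0,\infty)$ be nonnegative and not identically zero. Deform $f$ by the flow of the field $rx\mapsto\zeta(r)\,rY(x)$. The derivative of the energy vanishes, and its integrand is dominated by a constant times the energy density. Integrating first in the two radial variables factors out the constant $\int\zeta(r)r^{2-s}\ud r$ and leaves
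\begin{equation}\label{stat}
\iint_{\Sp\times\Sp}d_f\,M^{\K}=0 .
\end{equation}
By \eqref{bound}, $d_f\K$ is integrable on $\Sp\times\Sp$. If $k$ is smooth, then $d_g=1-\sum_a\chi_{\{g=a\}}\otimes\chi_{\{g=a\}}$ gives, for any partition $g$,
\begin{equation}\label{smooth}
\iint d_g\,M^k=-2\sum_a\int_{\{g=a\}}\Div\big(Y\,k*\chi_{\{g=a\}}\big).
\end{equation}
For a model this is zero, because $k*\chi_{C_a}=k*\chi_{C_b}$ on $\Gamma_{ab}$ by reflection.

Fix a smooth nonincreasing function $\vartheta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\vartheta_\ell(x,y):=\vartheta(\dist(x,y)/\ell)$. For $\ell\le1$ the far-field potentials are
\[
U_a^\ell:=\big(\K(1-\vartheta_\ell)\big)*\chi_{E_a},\qquad\text{so that}\qquad |U_a^\ell|+\ell\,|\nabla U_a^\ell|\le C\ell^{-s}.
\]

\begin{lemma}\label{far}
If $\Sigma_{ab}\ne\emptyset$, then $|U^\ell_a(x)-U^\ell_b(x)|\le C\ell^{-s}\big(\ep+\ell^{-1}\dist(x,\Sigma_{ab})\big)$.
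\end{lemma}

\begin{proof}
By the gradient bound we may assume $x\in\Sigma_{ab}$. Write $\K(1-\vartheta_\ell)$ as a finite sum of smooth kernels $k_j$, with $\rho_j:=2^j\ell\le2$, such that $k_j$ is supported at distances at most $2\rho_j$ and $|k_j|+\rho_j|\nabla k_j|\le C\rho_j^{-2-s}$.

In $D_{2\rho_j}(x)$ the partition $f$ differs from the model of $V(x,2\rho_j)$ on a set of area at most $C\ep\rho_j^2$. For this model, $k_j*(\chi_{C_a}-\chi_{C_b})$ vanishes on the great circle $n_{ab}(x,2\rho_j)^\perp$, which passes within $C\ep\rho_j$ of $x$. Hence $|k_j*(\chi_{E_a}-\chi_{E_b})(x)|\le C\ep\rho_j^{-s}$. Summing over $j$ concludes the proof.
\end{proof}

\subsection{A Caccioppoli inequality}

Fix $L\ge1$. A \emph{window} consists of a frame $V$, a point $o$ on an edge of $V$, and a radius $\sigma\le\frac1{10}$, such that
\[
\dev(V,D_{3\sigma}(o))\le L\ep\sigma
\]
and $D_{3\sigma}(o)$ meets only the edges that contain $o$. For the rest of this section the constants, and the required smallness of $\ep$, may depend on $L$. We set $\ell:=\sigma/1000$.

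Let $\Gamma_{ab}$ be an edge containing $o$, with unit tangent $e$ at $o$ pointing along the edge, and let $n:=n_{ab}$. We use the coordinates
\begin{equation}\label{coord}
x=(o\cos t+e\sin t)\cos h+n\sin h .
\end{equation}
Let $\Omega:=\{t\in J,\ |h|<3\ell\}$, where $J:=(\sigma/4,2\sigma)$ if $o$ is a vertex and $J:=(-2\sigma,2\sigma)$ otherwise. Only the labels $a,b$ occur within distance $90\ell$ of $\Omega$. We also introduce the $0$-homogeneous angle
\[
\varphi(x):=\arctan\frac{x\cdot n}{x\cdot o},
\]
whose level sets lie in planes through the origin. Near $\Omega$, up to null sets,
\begin{equation}\label{trap}
\{\varphi<-C_0\ep\sigma\}\subset E_a\subset\{\varphi<C_0\ep\sigma\}.
\end{equation}
For a set $A$, the \emph{reversed pairs} are
\[
\W(A):=\{(x,y):\ x\in A,\ y\notin A,\ \varphi(x)>\varphi(y)\}.
\]
With $S(x,y):=\sgn(\varphi(y)-\varphi(x))$ we have, almost everywhere,
\begin{equation}\label{calib}
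|\chi_A(x)-\chi_A(y)|=(\chi_A(x)-\chi_A(y))S(x,y)+2\chi_{\W(A)}(x,y)+2\chi_{\W(A)}(y,x).
\end{equation}

\begin{lemma}\label{cacc}
We have
\[
(1-s)\iint_{\W(E_a)\cap(\Omega\times\Omega)\cap\{\dist(x,y)\le\ell\}}|x-y|^{-2-s}\le C\ep^2\sigma^{2-s}.
\]
\end{lemma}

\begin{proof}
By \eqref{trap}, both points of a reversed pair lie within $C\ep\sigma$ of the edge. So it suffices to consider pairs in $D_{2\ell}(x_0)$, for boundedly many points $x_0\in\Gamma_{ab}\cap\overline\Omega$.

We work in $\R^3$, with $B':=B_{5\ell}(x_0)$ and $B:=B_{10\ell}(x_0)$. Let
\[
\gamma:=C_0\ep\sigma\min\{1,\dist(\cdot,B')/(5\ell)\},\qquad G_\pm:=\{\varphi<\pm\gamma\},\qquad A:=G_-\cup(E_a\cap G_+).
\]
The function $\gamma$ is $C\ep$-Lipschitz. In the conical region where \eqref{trap} holds, $A=E_a$ outside $B$, while $A=\{\varphi<0\}$ in $B'$. Let $g$ be equal to $a$ on $A\cap B$, to $b$ on $B\setminus A$, and to $f$ outside $B$. The function $\psi:=\chi_{\{g=a\}}-\chi_{E_a}$ is supported in $B\cap\{|\varphi|\le C_0\ep\sigma\}$, a set of volume at most $C\ep\sigma^3$. We split the kernel as $K_{\rm near}+K_{\rm far}$, where
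\[
K_{\rm near}(x,y):=|x-y|^{-3-s}\,\vartheta_{2\ell}\big(x/|x|,\,y/|y|\big).
\]

For the far part, expanding the quadratic expression gives
\begin{equation}\label{c1}
\frac12\iint(d_g-d_f)K_{\rm far}=-\int\psi(x)\,|x|^{-s}(U_a^{2\ell}-U_b^{2\ell})\Big(\frac x{|x|}\Big)\ud x-\iint\psi\otimes\psi\,K_{\rm far}\le C\ep^2\sigma^{3-s}.
\end{equation}
Here we used Lemmas~\ref{far} and~\ref{geo}(ii), and the bound $K_{\rm far}\le C\sigma^{-3-s}$ on $B\times B$.

For the near part only the labels $a,b$ are involved, and we use \eqref{calib}. Let $K_\tau:=K_{\rm near}\chi_{\{|x-y|>\tau\}}$. For $x\in B$, the reflection across the level plane of $\varphi$ through $x$ shows that $\int S(x,y)K_\tau(x,y)\ud y=0$. So the linear term in \eqref{calib} drops out of $\iint(d_g-d_f)K_\tau$. Moreover, by the definition of $A$,
\[
\W(A)\subset\big(\W(E_a)\setminus(B'\times B')\big)\cup\W(G_+)\cup\W(G_-).
\]
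Letting $\tau\to0$, we obtain
\begin{equation}\label{c2}
\frac14\iint(d_g-d_f)K_{\rm near}\le\iint_{\W(G_+)\cup\W(G_-)}K_{\rm near}-\iint_{\W(E_a)\cap(B'\times B')}K_{\rm near},
\end{equation}
where only pairs with at least one point in $B$ are counted.

Let $(x,y)\in\W(G_+)$. Then $\gamma(y)\le\varphi(y)<\varphi(x)<\gamma(x)$. Therefore $|\varphi(x)-\varphi(y)|$, and the values of $|\varphi-\gamma|$ at both points, are at most $C\ep\min\{|x-y|,\sigma\}$. Suppose that $x\in B$; the case $y\in B$ is symmetric. The distance of $y$ from the level plane through $x$ is at most $C\ep|x-y|$, so the direction of $y-x$ lies in a set of measure at most $C\ep$. Also, $|x-y|\ge c|\varphi(x)-\gamma(x)|/\ep$. Since $\partial_n(\varphi-\gamma)\ge\frac12$ in $B$,
\[
\iint_{\W(G_+)}K_{\rm near}\le C\ep^{1+s}\int_{B\cap\{|\varphi-\gamma|\le C\ep\sigma\}}|\varphi-\gamma|^{-s}\le\frac{C\ep^2\sigma^{3-s}}{1-s}.
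\]
The same bound holds for $G_-$. By minimality, \eqref{c1} and \eqref{c2}, the last integral in \eqref{c2} is at most $C\ep^2\sigma^{3-s}/(1-s)$.

Finally, let $x,y\in D_{2\ell}(x_0)$ with $\dist(x,y)\le\ell$. The integral of $K_{\rm near}(rx,r'y)$ over $r,r'\in(1-2\ell,1+2\ell)$ is at least $c\sigma|x-y|^{-2-s}$, and all these points lie in $B'$. Since $E_a$ is a cone, the claim follows.
\end{proof}

\subsection{The linearized identity}

A smooth tangent field $Y$ is \emph{admissible} in a window if it is supported in $D_\sigma(o)$ and $|\nabla^iY|\le L\sigma^{1-i}$ for $0\le i\le4$. If $o$ is a vertex, we also require $Y(x)=\omega\times x$ in $D_{\sigma/2}(o)$, for some $\omega\in\R^3$.

We index by $j$ the one or three edges containing $o$. For the $j$-th edge $\Gamma_{ab}$, in the coordinates \eqref{coord}, we set
\[
\psi_j:=\chi_{E_a}-\chi_{C_a},\qquad y_j(t):=Y(o\cos t+e_j\sin t)\cdot n_j .
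\]

\begin{prop}\label{lin}
For every admissible field,
\[
\bigg|\sum_j\frac1{\ep\sigma}\int_{\Omega_j}\psi_j\,\big(y_j''+y_j\big)(t)\ud\mathcal H^2\bigg|\le C(\ep+1-s).
\]
\end{prop}

\begin{proof}
We split $\K=\K(1-\vartheta_\ell)+\K\vartheta_\ell$ in \eqref{stat}.

For the first part we use \eqref{smooth}. Replacing the domain of integration $E_a$ by $C_a$ costs at most $C\ep\sigma^2\cdot\sigma^{-s}$. By the divergence theorem, what remains is a sum of integrals of $(U_a^\ell-U_b^\ell)\,Y\cdot n_{ab}$ over the edges. By Lemmas~\ref{far} and~\ref{geo}(ii), this too is $O(\ep\sigma^{2-s})$. Hence
\begin{equation}\label{l1}
\iint d_f\,M^{\K\vartheta_\ell}=O(\ep\sigma^{2-s}).
\end{equation}

Let $k:=\K\vartheta_\ell(1-\vartheta_\tau)$, where $\tau$ will tend to $0$. This kernel is smooth. By \eqref{ker} and \eqref{M}, $|M^k|\le C|x-y|^{-2-s}$ uniformly in $\tau$, and $M^k=0$ if $\dist(x,y)>\ell$. Since the model contributes zero in \eqref{smooth}, we may replace $d_f$ by $d_f-d_{f_V}$.

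Suppose that $M^k(x,y)\ne0$ and that $f\ne f_V$ at one of the two points. Then both points lie in the same $\Omega_j$. At a vertex this uses the fact that $M^k=0$ on $D_{\sigma/2}(o)\times D_{\sigma/2}(o)$. The sets $\Omega_j$ are disjoint, and the model has no reversed pairs. Thus \eqref{calib} and Lemma~\ref{cacc} give
\begin{equation}\label{l2}
\iint d_f\,M^k=2\sum_j\int_{\Omega_j}\psi_jH_j+O\Big(\frac{\ep^2\sigma^{2-s}}{1-s}\Big),\qquad H_j(x):=\int_{\Sp}S_j(x,y)M^k(x,y)\ud y .
\end{equation}

We now compute $H_j$. Let $c_x(t)$ be the unit-speed great circle with $c_x(0)=x$ along which $\varphi$ is constant near $x$. Let $N$ be its unit normal, pointing towards increasing $\varphi$, and put $z(t):=Y(c_x(t))\cdot N$. We write $k(t)$ for the value of $k$ at distance $|t|$. By the divergence theorem,
\[
\int S_j\,\Div_y(kY(y))\ud y=-2\int k(t)z(t)\ud t .
\]
By reflection, $\int S_jk\ud y=0$. To treat the remaining term, choose an infinitesimal rotation $X$ with $X(x)=Y(x)$. Then $Y(x)\cdot\nabla_xk=-\Div_y(kX(y))$, and $X(c_x(t))\cdot N-z(0)\cos t$ is odd in $t$. Hence this term contributes $2z(0)\int k(t)\cos t\ud t$. By Taylor's formula,
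\[
H_j(x)=2\int k(t)\big(z(0)\cos t-z(t)\big)\ud t=-\mu\,(z''+z)(0)+O(\sigma^{-s}),\qquad\mu:=\int k(t)\,t^2\ud t .
\]
As $\tau\to0$, the number $\mu$ tends to a limit $\mu_0\ge c\sigma^{1-s}/(1-s)$, which is the same for all $j$.

The function $\psi_j$ is supported within $C\ep\sigma$ of the edge, on a set of area at most $C\ep\sigma^2$. At such a point $x$, with coordinate $t$, we have $(z''+z)(0)=(y_j''+y_j)(t)+O(\ep/\sigma)$. We insert this in \eqref{l2}, let $\tau\to0$ by dominated convergence, and use \eqref{l1}. Dividing by $\mu_0\ep\sigma$ gives the statement.
\end{proof}

\section{Classification of the cones}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are $s_k\to1^-$ and nonconstant conical $s_k$-minimizers $f_k$ that are not models. By Proposition~\ref{flat}, $0<\ep:=\ep(f_k)\to0$. Choose $q$ and $r$ with
\begin{equation}\label{worst}
\beta(q,r)\ge\ep/2 .
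\end{equation}
We omit the index $k$ and pass to subsequences freely. We shall show that $\beta(q,r)=o(\ep)$.

\medskip\noindent{\it Step 1: the reference frame.}
If $r$ stays bounded away from zero, let $\varrho:=1$, $V:=V(q,4)$ and $U:=\Sp$. After a rotation, $V$ does not depend on $k$.

If $r\to0$, let $\varrho:=r$ and $V:=V(q,30r)$. Some edge meets $D_{2r}(q)$, since otherwise $\beta(q,r)=0$ by Lemma~\ref{geo}(i). If there is a vertex $o\in D_{10r}(q)$, let $U:=D_{12r}(o)$. Otherwise take a point $o\in D_{2r}(q)$ on an edge and let $U:=D_{5r}(o)$. The edges then meet $U$ in three radii or in one diameter.

In every case $U\supset D_{2r}(q)$, and $V$ has deviation at most $30\ep\varrho$ on the $\varrho$-neighborhood of $U$. We put $\kappa:=\lim\varrho\in\{0,1\}$.

\medskip\noindent{\it Step 2: the normalized deviation converges.}
Let $x'\in\Sigma_{ab}\cap U$ and $x\in F_a$, with $0<d:=\dist(x,x')\le\varrho/2$. The normal $n'':=n_{ab}(x',2d)$ satisfies $(x-x')\cdot n''\le4\ep d$. We compare $n''$ with $n_{ab}(x',\varrho)$ by \eqref{log}, and the latter with $n_{ab}$ by Lemma~\ref{geo}(iii). This gives
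\begin{equation}\label{mod}
(x-x')\cdot n_{ab}\le C\ep d\Big(1+\log\frac\varrho d\Big).
\end{equation}
Consequently the functions $x\mapsto x\cdot n_{ab}/(\ep\varrho)$ on $\Sigma_{ab}\cap U$ are bounded, and equicontinuous at the scale $\varrho$, up to the vertices. By Lemma~\ref{geo}, $\Sigma_{ab}$ and $\Gamma_{ab}$ are within $C\ep\varrho$ of each other in $U$. By the Arzel\`a--Ascoli theorem, on each closed rescaled edge there is a continuous function $u$ such that
\begin{equation}\label{unif}
x\cdot n_{ab}=\ep\varrho\,\big(u(t/\varrho)+o(1)\big)\qquad\text{uniformly for }x\in\Sigma_{ab}\cap U .
\end{equation}
Here $t$ is the coordinate along the edge, and $u$ is extended by constants past the endpoints.

\medskip\noindent{\it Step 3: the limit equations.}
Consider a window contained in $U$, with $\sigma$ a fixed multiple of $\varrho$. By \eqref{unif} and connectedness, in $\Omega_j$ we have $f=a$ below and $f=b$ above a strip of width $o(\ep\varrho)$ around the graph $h=\ep\varrho\,u_j(t/\varrho)$. Suppose that $Y$ is admissible and that $\tau\mapsto y_j(\varrho\tau)/\varrho$ converges in $C^2$ to $\tilde y_j$. Since $\ep\to0$ and $s\to1$, Proposition~\ref{lin} gives
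\begin{equation}\label{weak}
\sum_j\int u_j\,(\tilde y_j''+\kappa\tilde y_j)\ud\tau=0 .
\end{equation}
At a vertex the integrals may be taken over $\tau>0$, because $y_j''+y_j=0$ for $t<\sigma/2$.

In a small window centered inside an edge we can prescribe any test function $\tilde y$ of small support. Hence
\begin{equation}\label{ode}
u''+\kappa u=0\qquad\text{on each edge.}
\end{equation}

Now let $o$ be a vertex. Order the two labels of each edge so that $n_j=o\times e_j$; exchanging them changes the sign of both $u_j$ and $y_j$. Let $\omega:=\lambda o+\varrho w$, with $\lambda\in\R$ and $w\perp o$. Along the $j$-th edge,
\begin{equation}\label{rot}
(\omega\times x)\cdot n_j=\lambda\sin t-\varrho\,(w\cdot e_j)\cos t .
\end{equation}
Take for $Y$ the field $\omega\times x$ multiplied by a radial cutoff at the scale $\varrho$. Then $\tilde y_j(0)=-w\cdot e_j$ and $\tilde y_j'(0)=\lambda$. Integrating by parts in \eqref{weak}, and using that $\lambda$ and $w$ are arbitrary, we find
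\begin{equation}\label{junction}
\sum_{j=1}^3u_j(0)=0,\qquad\sum_{j=1}^3u_j'(0)\,e_j=0 .
\end{equation}

\medskip\noindent{\it Step 4: the limit is a rotation.}
The vectors $e_j$ are at $120$ degrees. So \eqref{junction} says that $u_j'(0)=\lambda$ and $u_j(0)=-w\cdot e_j$, for some $\lambda$ and $w$ independent of $j$. By \eqref{ode} and \eqref{rot}, the corresponding vector $\omega$ satisfies
\begin{equation}\label{kill}
(\omega\times x)\cdot n_{ab}=\varrho\,\big(u(t/\varrho)+o(1)\big)
\end{equation}
on the three edges issuing from $o$. If $U$ contains a single edge and no vertex, such an $\omega$ exists by \eqref{ode} and \eqref{rot} alone. This covers the case $r\to0$ and the case $m=2$.

Suppose that $U=\Sp$ and $m\ge3$. Each vertex $o_i$ has its own vector $\omega_i$, for which \eqref{kill} holds without error. If an edge with normal $n$ joins $o_i$ to $o_l$, then $(\omega_i-\omega_l)\cdot(x\times n)=0$ along it, so $\omega_i-\omega_l$ is parallel to $n$. For $m=3$ the two vertices are joined by three edges with nonparallel normals, so $\omega_1=\omega_2$. For $m=4$, any three vertices $o_1,o_2,o_3$ are linearly independent, and hence so are the normals $o_1\times o_2$, $o_2\times o_3$, $o_3\times o_1$. Since
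\[
(\omega_1-\omega_2)+(\omega_2-\omega_3)+(\omega_3-\omega_1)=0,
\]
each of the three differences vanishes.

In all cases, a single $\omega$ satisfies \eqref{kill} on all the edges in $U$. Moreover, $|\omega|\le C$ and $|\omega\times x|\le C\varrho$ on $U$.

\medskip\noindent{\it Step 5: a better frame.}
Let $V'$ be the image of $V$ under the time-$\ep$ flow of the field $x\mapsto\omega\times x$. Then $|n'_{ab}-n_{ab}|\le C\ep$, and
\[
x\cdot n'_{ab}=x\cdot n_{ab}-\ep\,(\omega\times x)\cdot n_{ab}+O(\ep^2\varrho)\qquad\text{for }x\in U .
\]
By \eqref{unif} and \eqref{kill}, $x'\cdot n'_{ab}=o(\ep\varrho)$ uniformly for $x'\in\Sigma_{ab}\cap U$.

Let $x\in F_a\cap D_r(q)$ satisfy $x\cdot n'_{ab}>0$. Then $x\cdot n_{ab}\ge-C\ep\varrho$. By Lemma~\ref{geo}(i) and (ii), there is $x'\in\Sigma_{ab}\cap U$ with $\dist(x,x')\le C\ep\varrho$. By \eqref{mod},
\[
x\cdot n'_{ab}=x'\cdot n'_{ab}+(x-x')\cdot n_{ab}+(x-x')\cdot(n'_{ab}-n_{ab})\le o(\ep\varrho)+C\ep^2\varrho\log\frac1\ep .
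\]
Thus $\dev(V',D_r(q))=o(\ep\varrho)$. Since $r\ge c\varrho$, this contradicts \eqref{worst}.
\end{proof}

\section{Entire minimizers and isoperimetric clusters}\label{sec:appl}

We fix $s\in(s_0,1)$ and a finite set of labels. Let $f_k$ be $\Lambda_k$-minimizers in balls invading $\R^3$, with $\Lambda_k\to0$. Their energies are locally bounded, so a subsequence converges locally in measure, by the compact embedding of $W^{s,1}$ in $L^1$.

The limit $f$ is an $s$-minimizer. Indeed, given $g=f$ outside a ball $B$, compare $f_k$ with the partition equal to $g$ in $B$ and to $f_k$ outside. Then use Fatou's lemma on $B\times B$ and dominated convergence on $B\times B^c$. Property \eqref{U} holds along the subsequence.

\begin{proof}[Proof of Theorem \ref{entire}]
By Theorem~\ref{CM}(ii), for some $R_k\to\infty$ the rescalings $f(R_k\,\cdot)$ converge to a conical minimizer. By \eqref{U}, all the labels of $f$ occur in this cone, so it is nonconstant. By Theorem~\ref{main} it is a model $f_V$, and $f$ has exactly $m$ chambers.

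Let $T$ be the simplex with vertices $v_1,\dots,v_m$. If $x=\sum_{a\in I}t_av_a$ lies on the face spanned by $I$, and $c\notin I$, then $x\cdot(v_a-v_c)=t_a/2$ for $a\in I$. So this face is disjoint from $C_c$. By \eqref{U}, for large $k$ the corresponding face of $R_kT$ is covered by the sets $F_a$ with $a\in I$. The Knaster--Kuratowski--Mazurkiewicz lemma now provides a point $x_0\in\bigcap_{a=1}^mF_a$.

A blow-up of $f$ at $x_0$ is a conical minimizer, and by \eqref{U} it has all $m$ labels. Hence it is a model with $m$ chambers, and it is congruent to $f_V$. Thus $\Phi(f,x_0,r)$ has the same limit as $r\to0$ and as $r\to\infty$. By Theorem~\ref{CM}(ii), $f$ is a cone about $x_0$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plateau}]
Let $x_k\in\Sigma(f)$ and $r_k\to0$. By Theorems~\ref{CM}(i) and~\ref{entire}, a subsequence of $f(x_k+r_k\,\cdot)$ converges to a translate of a model. The limit is not constant, because by \eqref{U} the origin belongs to its interface.

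If $x_k=x$, then only the $m$ labels present at $x$ occur in the limit, and by \eqref{U} each of its chambers contains the origin in its closure. This proves (i).

If distinct quadruple points $x_k$ converged to a point $x$, then $x$ would be a quadruple point too. Rescaling at $x$ by $r_k:=|x_k-x|$ would produce a model with two quadruple points, which is impossible. This proves (ii).

Finally, the rescaled interfaces converge locally in the Hausdorff distance. One inclusion is \eqref{U}. For the other, a ball that contains positive measure of two chambers meets the interface, by connectedness. So for every $\eta>0$ and all sufficiently small $r$, in each ball of radius $r$ centered on $\Sigma(f)$, the set $\Sigma(f)$ is $\eta r$-close to the interface of a translated model passing through the center. David, De Pauw and Toro \cite{DDT08} proved that a closed subset of $\R^3$ with this property is locally the image of such an interface under a bi-H\"older homeomorphism, with exponent tending to $1$ as $\eta\to0$. This is (iii).
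\end{proof}

\end{document}
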